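\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\js{\mathrm{js}}
\def\jx{\mathrm{jx}}
\def\tw{\mathrm{tw}}
\def\bs{\mathrm{bs}}
\def\SL{\mathrm{SL}_2(\BZ)}

\begin{document}

\title[Montesinos knots and the strong slope conjecture]{Jones slopes of Montesinos knots and a counterexample to the strong slope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a state sum for the colored Jones polynomial of a Montesinos knot that is adapted to a vertex of the Farey graph. It shows, with no parity assumptions, that the largest Jones slope of every Montesinos knot outside an explicit borderline family satisfies the strong slope conjecture. It also shows that the dominant terms for $K(-\frac13,\frac27,\frac1{22})$ cancel exactly at the colors congruent to $1$ modulo $9$. We deduce that the strong slope conjecture is false for the $(1,9)$-cable of this knot.
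\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{The slope conjecture and cancellation}

The degree of the colored Jones polynomial of a knot grows quadratically with the color. Garoufalidis \cite{Ga1} conjectured that the rate of growth is a boundary slope. Kalfagianni and Tran \cite{KT} predicted in addition that the linear term is a normalized Euler characteristic. This strong slope conjecture is known for adequate knots and their iterated cables \cite{FKP,KT}, graph knots \cite{BMT}, and families of Montesinos knots with three tangles \cite{LV1,LYL}, among others.

The most general result for Montesinos knots is due to Garoufalidis, Lee and van der Veen \cite{GLV}. They expand the polynomial in a state sum, locate the dominant terms by quadratic integer programming, and match those terms with surfaces of Hatcher and Oertel \cite{HO}. They assume that the number of tangles is odd, and that an integer attached to each tangle is odd and different from $\pm1$. The dominant terms then all have the same sign.

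Without this assumption two kinds of cancellation appear. First, the dominant terms can cancel for every color. For the pretzel knot $P(-2,3,7)$ they point to a surface of slope $20$, whereas the Jones slope is $37/2$ \cite{Ga1}. Second, they can cancel on an arithmetic progression of colors, which lowers the linear term there. Lee and van der Veen \cite{LV2} computed this effect for a family of pretzel knots.

We remove the first kind of cancellation by a change of basis. We then use the second kind to disprove the conjecture.

\subsection{Our results}

We keep the normalization of \cite{GLV}. Thus $J_{K,n}(v)$ is the colored Jones polynomial for the $n$-dimensional representation, its value on the unknot is $(v^{2n}-v^{-2n})/(v^2-v^{-2})$, and $\delta_K(n)$ is its maximal degree. By \cite{Ga2}, for large $n$ we have
\[
\delta_K(n)=\js_K(n)n^2+\jx_K(n)n+c_K(n)
\]
with periodic coefficients. The values of $\js_K$ are the \emph{Jones slopes}.

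As in \cite{BMT}, essential surfaces are orientable and may be disconnected. We write $\#S$ for the number of sheets of $S$, that is, the number of times $\partial S$ meets a meridian. Replacing a non-orientable surface by the frontier of its neighborhood changes neither the slope nor $\chi(S)/\#S$.

\begin{conjecture}[The strong slope conjecture \cite{KT}]\label{con.ss}
Let $K$ be a knot. Every Jones slope of $K$ is the boundary slope of an essential surface $S$ such that $2\chi(S)/\#S$ is a value of $\jx_K$.
\end{conjecture}

Let $K=K(r_0,\dots,r_m)$ be a Montesinos knot with $m\ge2$ and $r_i\in\BQ\setminus\BZ$. If $\sum\lfloor r_i\rfloor\ne-1$, then $K$ is $B$-adequate \cite{LT} and the conjecture is known \cite{FKP,KT}. So assume $\sum\lfloor r_i\rfloor=-1$. Nothing we compute is affected by permuting the $r_i$, or by adding to them integers with sum zero. We may therefore arrange that
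\[
1>1+r_0\ge r_1\ge\dots\ge r_m>0 .
\]
For $i\ge2$ put $a_i=\lceil1/r_i\rceil-1$, and let $\sigma=\sum_{i\ge2}1/a_i$.

\begin{definition}\label{d.pivot}
Let $f$ be a fraction with denominator $q$ such that $f\le r_1$ and $f<-r_0$. Among the Farey neighbors of $f$ that exceed $f$, let $g_0$ be the smallest with $g_0\ge-r_0$, and let $g_1$ be the largest with $g_1\le r_1$. Write their denominators as $q+a_0$ and $q+a_1$, with $a_1=\infty$ if $r_1=f$. Put
\[
l=\frac{a_1-a_0}{q}\in\BZ\cup\{\infty\},\qquad h(y)=\frac{y-q}{a_1}+q\sigma(y-1).
\]
Start with $f=0$. As long as $l=1$ and $h(q+a_0)\le1$, replace $(r_0,r_1,f)$ by $(r_1-1,\,r_0+1,\,1-g_0)$. The final $f$ is the \emph{pivot}, and all notation refers to the final stage.

We say that $K$ has \emph{type A} if $h(q+a_0)>1$. Otherwise it has \emph{type B} if $q=1$, and \emph{type C} if $q>1$. We call $K$ \emph{critical} if it has type C, $h(q+a_0)=1$, and $l$ is an odd integer.
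\end{definition}

\begin{theorem}\label{thm.1}
Let $K$ be a Montesinos knot as above. There is an essential surface $S$, with boundary slope $s_K$ and with $t_K=2\chi(S)/\#S$ given by \eqref{eq.st}, such that
\[
\delta_K(n)\le s_Kn^2+t_Kn+O(1).
\]
\begin{enumerate}[\rm(a)]
\item If $K$ is not critical, then equality holds on an arithmetic progression. So $s_K$ is the largest Jones slope of $K$, and it satisfies Conjecture \ref{con.ss}.
\item Suppose that $K$ has type B, or that it has type A with $q=1$ and $a_1,\dots,a_m$ of equal parity. Then equality holds for all $n$, and $K$ satisfies Conjecture \ref{con.ss}.
\end{enumerate}
\end{theorem}

The knots in the main theorems of \cite{GLV} have $q=1$ and all $a_i$ even, so they fall under (b). No pretzel knot is critical, because for pretzel knots either $q=1$ or $l=\infty$. The minimal degree is covered by passing to the mirror image.

\begin{example}
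For $P(-2,3,7)=K(-\frac12,\frac13,\frac17)$ one step is taken, and the pivot is $\frac12$. The knot has type C, and \eqref{eq.st} gives $s_K=\frac{37}2$ and $t_K=-1$.
\end{example}

Our second result shows that Conjecture \ref{con.ss} does not extend to all knots.

\begin{theorem}\label{thm.2}
Let $M=K(-\frac13,\frac27,\frac1{22})$ and $s=\frac{314}9$. Let $K$ be the $(p,r)$-cable of $M$, where the winding number $r>0$ is divisible by $9$ and $p<34r$. Then $\js_K$ and $\jx_K$ are the constants
\[
\js_K=sr^2,\qquad \jx_K=-2(r-1)(sr-p)-\tfrac{60}9r,
\]
while every essential surface $S$ of slope $sr^2$ has $2\chi(S)/\#S=\jx_K+\frac89r$. In particular, the strong slope conjecture is false.
\end{theorem}

For the $(1,9)$-cable we get $\delta_K(n)=2826n^2-5068n+O(1)$, and every essential surface of slope $2826$ has $2\chi(S)/\#S=-5060$.

\begin{remark}
Theorem \ref{thm.2} does not contradict the original slope conjecture of \cite{Ga1}, since $sr^2$ is a boundary slope by \cite[Theorem 2.2]{KT}. For Montesinos knots we leave two questions open. We do not prove that the bound of Theorem \ref{thm.1} is attained for critical knots. Outside case (b), we do not exclude a smaller Jones slope on other residue classes.
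\end{remark}

\subsection{Plan of the proof}

For Theorem \ref{thm.1} we follow the strategy of \cite{GLV}, and we borrow from there the notion of a tight state. The new ingredient is to compute in the eigenbasis of the curve whose slope is the pivot. Section \ref{sec.prelim} sets up the skein theory, and Section \ref{sec.cj} derives the state sum. Section \ref{sec.QIP} finds its dominant terms and controls their cancellation. Section \ref{sec.surf} constructs the surfaces and completes the proof.

Theorem \ref{thm.2} is proved in Section \ref{sec.counter}. The degree of an $r$-strand cable is governed by colors of the companion that are congruent to $1$ modulo $r$, as in \cite{KT,BMT}. The knot $M$ is chosen so that cancellation occurs at exactly these colors.

\section{Preliminaries}\label{sec.prelim}

\subsection{Rational tangles and the Farey graph}

Rational tangles correspond to the vertices $\BQ\cup\{\infty\}$ of the Farey graph. A non-integer fraction has two neighbors of smaller denominator, its lower and upper \emph{parents}. The \emph{twist} $\tw(r,s)$ of an edge from $r$ to $s$ is $2$ if $r>s$, is $-2$ if $r<s$, and is $0$ if one end is $\infty$.

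A path $f_0,f_1,\dots$ is \emph{descending} if each triple $(f_{i+1},f_i,f_{i-1})$ is $\SL$-equivalent to $(0,\infty,-a-1)$ for some $a\ge1$. We call $a$ the \emph{turn} at $f_i$. Equivalently, each such triple is in increasing cyclic order and $f_{i-1}$ is not adjacent to $f_{i+1}$. A path of successive lower parents is descending.

\begin{lemma}\label{l.pivot}
The procedure of Definition \ref{d.pivot} terminates, and each step increases $q$. At every stage $a_0\ge0$, $a_1\ge1$ and $h(q)=q(q-1)\sigma\le1$. If $q>1$, then $a_0\ge1$. In types B and C we have $l\ge2$.
\end{lemma}

\begin{proof}
The inequalities hold at the start. If $a_0=0$ there, then $r_1\le1+r_0<\frac12$, so $l\ge2$ and no step is taken.

Suppose a step is taken. Since $l=1$, the fractions $g_1<g_0$ are consecutive neighbors of $f$, with $g_1\le r_1<g_0$ and $g_1<-r_0\le g_0$. Hence the new $f$ again satisfies $f\le r_1$ and $f<-r_0$. Its denominator is $q'=q+a_0=a_1>q$, and the condition $h(q')\le1$ reads $q'(q'-1)\sigma\le1$. This bounds the number of steps. The neighbors of $g_0$ in $[g_1,g_0)$ have denominators at least $q+q'$, so the new $a_0$ and $a_1$ are positive.

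Finally, $a_0\ge a_1$ implies $h(q+a_0)>1$. So $l\ge1$ in types B and C, and $l\ne1$ because the procedure has stopped.
\end{proof}

We attach to $K$ the following descending paths.
\begin{itemize}
\item $\Pi_0$ goes from $f$ to $g_0$, and then to $-r_0$ along the reversed chain of upper parents of $-r_0$.
\item $\Pi_1$ goes from $r_1$ through lower parents to $g_1$, and then to $f$. It is trivial if $r_1=f$.
\item For $i\ge2$, $\Pi_i$ goes from $r_i$ through lower parents to $1/(a_i+1)$, and then to $0$. Appending $\infty$ gives a descending path with turn $a_i$ at $0$.
\end{itemize}
The paths $\Pi_0$ and $\Pi_1$ are descending at $g_0$ and $g_1$ because the adjacent vertex other than $f$, if there is one, lies strictly between two consecutive neighbors of $f$. Let $\tw_0$ be the total twist of $\Pi_0,\dots,\Pi_m$, and let $\ell_0$ be their total number of edges.

\subsection{Skein theory and the colored Jones polynomial}

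Put $x=v^{-4}$. Let $\nu$ be the order of vanishing at $x=0$, so that $\deg_v=-4\nu$. We call $g$ \emph{integral} if $\nu(g)\ge0$, and we write $g\sim g'$ if $g$ and $g'$ have the same lowest term. Set
\[
T(j)=\tfrac{j(j+1)}2,\qquad \{j\}=x^{j/2}-x^{-j/2},\qquad [j]=\{j\}/\{1\},\qquad \mu_j=x^{j/2}+x^{-j/2}.
\]
All strands are colored by the $n$th Jones--Wenzl idempotent. The unknot evaluates to $\Delta=(-1)^n[n+1]$, and a positive change of framing multiplies by $\theta=(-1)^nx^{n(n+2)/4}$.

Let $V$ be the skein module of a ball with four such boundary points. A framed rational tangle of slope $r$ defines a vector $\Delta u_r\in V$. Its mirror image in the complementary ball defines a covector $\Delta u_r^*$, and $u_r^*(u_r)=1$. Our sign convention is that the smoothing of the tangle $1$ with coefficient $v$ is the tangle $0$.

\begin{lemma}\label{l.frame}
Take $u_\infty$ planar. There is a unique normalization of the $u_r$ by framings such that $u_s^*(u_r)=\theta^{-\tw(r,s)}/\Delta$ for every Farey edge.
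\end{lemma}

\begin{proof}
Adjacent tangles close up to an unknot. Its framing $e(r,s)$ is an antisymmetric function on edges, and reframing the tangles changes $e$ by a coboundary. The sum of $e$ around an oriented triangle is $\SL$-invariant. Around $1,0,\infty$, blackboard framings give $-1+0-1=-2$. The function $-\tw$ has the same sum as $e$ around every triangle, and the Farey complex is simply connected.
\end{proof}

Let $\Gamma_f$ be minus the operator on $V$ that adds the closed curve of slope $f$ near the boundary. Let $s$ be a neighbor of $f$, and choose $\phi\in\SL$ with $\phi(f)=\infty$ and $\phi(s)=0$. We use the following standard facts. The first three are the fusion and twisting formulas \cite{MV}, and the fourth is the skein relation of the four-holed sphere \cite{BP}.
\begin{enumerate}[(i)]
\item $\Gamma_f$ has simple eigenvalues $\mu_{2j+1}$ for $0\le j\le n$. Its spectral projections $\pi_j$ satisfy $\pi_0=u_fu_f^*$.
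\item The vectors $e_j=\pi_ju_s$ form a basis of $V$, and $u_s^*(e_j)=[2j+1]/\Delta^2$.
\item The half twist $H=\sum_j(-1)^jx^{-T(j)}\pi_j$ adds $1$ to the $\phi$-slope of every curve, and of every tangle up to a scalar.
\item If $\phi(s_\pm)=\pm1$, then $\Gamma_f\Gamma_s=-x^{-1/2}\Gamma_{s_+}-x^{1/2}\Gamma_{s_-}+2\mu_{n+1}^2$.
\end{enumerate}
Put $W_f=x^{n+1/2}\Gamma_f$. Its eigenvalues $\xi_j=x^{n-j}+x^{n+j+1}$ are integral. The matrix in the next lemma is well known, see for instance \cite{MP}. We derive it in our normalization.

\begin{lemma}\label{l.matrix}
In the basis $e_j$, the matrix of $W_s$ is tridiagonal, and the entries of row $j$ have order at least $j$. Moreover $(W_s)_{j,j-1}=-x^jB_j$, where
\begin{equation}\label{eq.B}
B_j=\frac{(1-x^j)(1-x^{n+1-j})(1-x^{n+1+j})}{(1+x^j)(1-x^{2j+1})}\sim1\qquad(1\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\Gamma_{s_\pm}=H^{\pm1}\Gamma_sH^{\mp1}$ in (iv). An off-diagonal entry $(i,j)$ of $\Gamma_s$ can be nonzero only if $T(i)-T(j)+\frac12=\pm(i+\frac12)$, that is, only if $j=i\mp1$. The diagonal entries are $2\mu_{n+1}^2/(\mu_j\mu_{j+1})$.

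Let $\alpha_j$ and $\beta_j$ be the entries $(j,j+1)$ and $(j,j-1)$. Both $u_s$ and $u_s^*$ are eigenvectors with eigenvalue $\mu_1$. So every row sums to $\mu_1$, and $[2j+1]\alpha_j=[2j+3]\beta_{j+1}$. Together with $\beta_0=0$, these equations determine all entries. Their solution is
\[
\alpha_j=\frac{\{j+1\}(\mu_{j+1}^2-\mu_{n+1}^2)}{\{2j+1\}\mu_{j+1}},\qquad
\beta_j=\frac{\{j\}(\mu_j^2-\mu_{n+1}^2)}{\{2j+1\}\mu_j},
\]
as one checks with $\{j+1\}\mu_j+\{j\}\mu_{j+1}=2\{2j+1\}$. The lemma follows.
\end{proof}

Let $\hat K$ be the knot $K$ with the framing given by Lemma \ref{l.frame} on each tangle, and let $w\in\BZ$ be this framing. Write $u_{r_i}=\Phi_iu_0$, where $\Phi_i$ is a polynomial in $\Gamma_\infty$. Tangle sum multiplies these polynomials. The normalization of Lemma \ref{l.frame} is invariant under mirror image and integer translation, by uniqueness. Hence
\begin{equation}\label{eq.bracket}
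(-1)^n\theta^wJ_{K,n+1}=\langle\hat K\rangle=\Delta^2u_0^*(\Phi_0\cdots\Phi_mu_0)=\Delta^2u_{-r_0}^*(\Phi_2\cdots\Phi_mu_{r_1}).
\end{equation}
Adding $1$ to $r_i$ multiplies $\Phi_i$ by a half twist. So $\langle\hat K\rangle$ is unchanged by the rearrangements of the $r_i$ made in the introduction.

\section{The colored Jones polynomial of Montesinos knots}\label{sec.cj}

\subsection{Expanding a rational tangle}

For a path $\Pi=(f_0,\dots,f_d)$ put $\kappa(\Pi)=\prod_iu_{f_{i+1}}^*(u_{f_i})$.

\begin{lemma}\label{l.tangle}
Let $f_0,\dots,f_d,s$ be a descending path. Then
\[
u_{f_0}=\kappa(f_0,\dots,f_d)\,P(W_s)\,u_{f_d},\qquad P(W)=\sum_{k=0}^nc_kW^k.
\]
Here $P=1$ if $d=0$. Otherwise $c_k\sim(-1)^{ak}x^{aT(k)}$, where $a$ is the turn at $f_d$. In particular $P(\xi_j)\sim1$ for all $j$.

Likewise, if $s,f_d,\dots,f_0$ is descending, then $u_{f_0}^*=\kappa(f_d,\dots,f_0)\,u_{f_d}^*P(W_s)$ with $P$ of the same form.
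\end{lemma}

\begin{proof}
We use induction on $d$. Let $f=f_d$, and let $P'$ be the polynomial of the path $f_0,\dots,f_{d-1},f$. By (iii), $u_{f_{d-1}}=\lambda H^{-a-1}u_s$ for a scalar $\lambda$. Applying $\pi_0$ gives $\lambda e_0=u_f^*(u_{f_{d-1}})u_f$. By Lemma \ref{l.matrix},
\[
e_k=\frac{(-1)^kx^{-T(k)}}{B_1\cdots B_k}\,p_k(W_s)e_0,
\]
where $p_k$ is monic of degree $k$ with integral coefficients. So the formula holds with
\begin{equation}\label{eq.P}
P=\sum_{k=0}^n(-1)^{ak}x^{aT(k)}\frac{P'(\xi_k)}{B_1\cdots B_k}\,p_k .
\end{equation}
Since $a\ge1$, the lowest term of $c_k$ comes from the $k$th summand.

For covectors, apply the rotation of $S^3$ that exchanges the two balls. It reverses paths and negates slopes, so it preserves descending paths.
\end{proof}

\subsection{The axis in the basis of the pivot}

Now let $f$ be the pivot. Choose its neighbor $s$ so that $c=\phi(\infty)$ lies in $[0,1)$. Then $c=b/q$ for an integer $b$, and $\phi(r)=c-1/(q^2(r-f))$. In particular
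\begin{equation}\label{eq.phi}
\phi(g_i)=c-1-a_i/q\qquad(i=0,1).
\end{equation}

\begin{lemma}\label{l.axis}
Let $G$ be the matrix of $x^{q(n+1/2)}\Gamma_\infty$ in the basis $x^{(1-c)T(j)}e_j$. Then $G$ is integral, $G_{j,j'}=0$ for $j-j'>q$, and
\[
G_{j,j-q}=(-1)^{b+1}B_{j-q+1}\cdots B_j .
\]
\end{lemma}

\begin{proof}
In this proof $c=b/q$ is any fraction in $[0,1]$. Let $G_c$ be the matrix of $x^{q(n+1/2)}\Gamma_{\phi^{-1}(c)}$ in the basis $e_j$. Put $i_+=\max(i,0)$ and
\[
\epsilon_c(j)=(1-c)\sum_{i=j-q+1}^ji_+ .
\]
We claim that row $j$ of $G_c$ has order at least $\epsilon_c(j)$ and vanishes to the left of column $j-q$. We also claim that for $j\ge q$ its entry in that column is $(-1)^{b+1}x^{\epsilon_c(j)}B_{j-q+1}\cdots B_j$. Rescaling the basis turns these claims into the lemma.

For $c=0$ and $c=1$ they follow from Lemma \ref{l.matrix} and (iii). Otherwise let $c_1>c_2$ be the parents of $c$, with denominators $q_1$ and $q_2$. Let $c'=b'/q'$ be the other common neighbor of $c_1$ and $c_2$. By (iv),
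\[
G_c=-x^{1/2}G_{c_1}G_{c_2}-x^{1+(q-q')(n+1/2)}G_{c'}+2x^{1/2+q(n+1/2)}\mu_{n+1}^2 .
\]
Since $\epsilon_{c_2}$ is nondecreasing, row $j$ of the first term has order at least
\[
\tfrac12+\epsilon_{c_1}(j)+\epsilon_{c_2}(j-q_1)=\epsilon_c(j)+\tfrac12-(A_1-A_2)/q .
\]
Here $A_1$ is the mean of $i_+$ over the largest $q_1$ indices in $(j-q,j]$, and $A_2$ is the mean over the remaining $q_2$. We have $A_1-A_2\le q/2$, with equality for $j\ge q$. This gives the bound for the first term. It also gives the extreme entry, to which the other two terms do not contribute.

For the other terms, note that $\epsilon_c(j)$ is $q-b$ times the mean of $i_+$ over $(j-q,j]$. This mean is at most $n$, and it does not increase with $q$. Hence $\epsilon_c(j)\le(q-1)n$, which settles the third term. It also settles the second when $c'=\infty$, where $q'=0$ and $G_{c'}$ is diagonal with entries $\mu_{2j+1}$. When $c'\ne\infty$ we have $b'\le b$, so $\epsilon_c(j)\le\epsilon_{c'}(j)+(q-q')n$, as required.
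\end{proof}

\subsection{The state sum}

Let $P_0,\dots,P_m$ be the polynomials that Lemma \ref{l.tangle} assigns to $\Pi_0$ (as a covector), to $\Pi_1$, and to the paths $\Pi_i$ followed by $\infty$. Write $P_i=\sum_kc_{i,k}W^k$.

A \emph{state} is a vector $z=(j,k_1,\dots,k_m)$ of integers in $[0,n]$ with
\[
j\le k_1+qk,\qquad\text{where } k=k_2+\dots+k_m .
\]
It is \emph{tight} if $j=k_1+qk$. When $a_1=\infty$ we require $k_1=0$, take $P_1=1$, and read all multiples of $k_1$ and $T(k_1)$ as zero.

\begin{theorem}\label{thm.sum}
We have
\begin{equation}\label{eq.delta}
\delta_K(n+1)=(w+\tw_0)\,n(n+2)+(4-2\ell_0)\,n-4\nu(\Sigma_n),
\end{equation}
where $\Sigma_n$ is the sum over all states of the terms
\[
(-1)^{\phi(g_0)j+\phi(g_1)k_1}[2j+1]\,P_0(\xi_j)P_1(\xi_{k_1})\,(G^k)_{j,k_1}\,
x^{\frac{a_1T(k_1)-a_0T(j)}q-(q-1)(n+\frac12)k}\prod_{i\ge2}c_{i,k_i}.
\]
The term of a state $z$ has order at least
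\begin{equation}\label{eq.E}
E(z)=\frac{a_1T(k_1)-a_0T(j)}q-j+\sum_{i\ge2}a_iT(k_i)-(q-1)\bigl(n+\tfrac12\bigr)k .
\end{equation}
If $z$ is tight, its lowest term is
\begin{equation}\label{eq.sign}
(-1)^{\,lk_1+(q+a_0+1)k+\sum_{i\ge2}a_ik_i}\;x^{E(z)} .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{l.tangle} to every factor of \eqref{eq.bracket}, and use $W_\infty=x^{-(q-1)(n+1/2)}G$. By (iii) there are scalars $\lambda_0,\lambda_1$ with
\[
u_{g_1}=\lambda_1H^{\phi(g_1)}u_s,\qquad u_{g_0}^*=\lambda_0u_s^*H^{-\phi(g_0)}.
\]
Inserting $\pi_0$ shows that $\lambda_0\lambda_1/\Delta^2=\kappa(g_1,f,g_0)$. If $r_1=f$, we use $u_f=\lambda_1e_0$ instead, and $\lambda_0\lambda_1/\Delta^2=\kappa(f,g_0)$.

Now expand in the basis of Lemma \ref{l.axis}, using (ii) and \eqref{eq.phi}. This gives
\[
\langle\hat K\rangle=\Delta^2\,\Sigma_n\prod_i\kappa(\Pi_i).
\]
By Lemma \ref{l.frame} the product equals $\theta^{-\tw_0}\Delta^{-\ell_0}$, which proves \eqref{eq.delta}.

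By Lemma \ref{l.axis}, the entry $(G^k)_{j,k_1}$ is integral and vanishes unless $j\le k_1+qk$. For a tight state it equals $(-1)^{(b+1)k}B_{k_1+1}\cdots B_j$. With Lemma \ref{l.tangle} this gives \eqref{eq.E}. The sign in \eqref{eq.sign} follows from $\phi(g_0)-\phi(g_1)=l$ and $q\phi(g_0)=b-q-a_0$.
\end{proof}

For $q=1$ and tight states, $E$ is the $k$-dependent part of the degree function of \cite{GLV}, up to the factor $-4$.

\section{Quadratic integer programming}\label{sec.QIP}

\subsection{Real optimization}

Write $E(z)=n^2E_2(z/n)+E_1(z)$, where
\begin{align*}
E_2&=\frac{a_1k_1^2-a_0j^2}{2q}+\frac12\sum_{i\ge2}a_ik_i^2-(q-1)k,\\
E_1&=\frac{a_1k_1-a_0j}{2q}-j+\frac12\sum_{i\ge2}a_ik_i-\frac{q-1}2k .
\end{align*}
Define $y$ by $h(y)=1$ in type A, by $y=1$ in type B, and by $h(y)=(y-q)/a_0$ in type C. By Lemma \ref{l.pivot}, we have $q\le y<q+a_0$ in type A and $q<y\le q+a_0$ in type C. Let $z^*$ have coordinates
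\[
j^*=h(y),\qquad k_1^*=\frac{y-q}{a_1},\qquad k_i^*=\frac{y-1}{a_i}\quad(i\ge2).
\]
Put $k^*=\sum_{i\ge2}k_i^*$, so that $j^*=k_1^*+qk^*\le1$. Finally put $\Lambda(n)=E(nz^*)$.

\begin{lemma}\label{l.real}
In types A and C there are constants $\eta,C>0$ such that every state satisfies
\[
E(z)\ge\Lambda(n)+\eta\,|z-nz^*|^2-C .
\]
\end{lemma}

\begin{proof}
Fix a real $j\in[0,1]$. The function $E_2$ is strictly convex in the $k_i$. By Lagrange multipliers, its minimum $e(j)$ on the half-space $k_1+qk\ge j$ is attained at
\[
k_1=\frac{y(j)-q}{a_1},\qquad k_i=\frac{y(j)-1}{a_i},\qquad\text{where } y(j)=\max\bigl(q,h^{-1}(j)\bigr).
\]
Moreover $e'(j)=(y(j)-q-a_0j)/q$. This is a convex piecewise linear function that vanishes at $0$.

In type A we have $e'(1)<0$, so $e'(j)\le je'(1)$ on $[0,1]$. In type C the function $e'$ is negative near $0$, and it reaches zero at $j^*$ with positive slope. In both cases $e(j)-e(j^*)$ is at least a positive multiple of $(j-j^*)^2$.

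The minimizer is a Lipschitz function of $j$. So $E_2(z)-E_2(z^*)$ is at least a positive multiple of $|z-z^*|^2$ on the feasible region. Since $E_1$ is linear, the lemma follows.
\end{proof}

\subsection{Lattice optimization and cancellation}

\begin{proposition}\label{p.lattice}
We have $\nu(\Sigma_n)\ge\Lambda(n)-O(1)$. If $K$ is not critical, then $\nu(\Sigma_n)=\Lambda(n)+O(1)$ along an infinite sequence of $n$. Under the hypotheses of Theorem \ref{thm.1}(b) this holds for all $n$.
\end{proposition}

\begin{proof}
In types A and C the lower bound follows from Lemma \ref{l.real}. When $q=1$, the function $E$ increases with each $k_i$, so every minimizing state is tight. The sign in \eqref{eq.sign} is then $(-1)^{a_0j+\sum_{i\ge1}a_ik_i}$.

\smallskip
{\bf Type A.} Minimizing states lie within $O(1)$ of $nz^*$. Let $n$ be large with $nz^*$ integral, and define $\zeta>0$ by $q\zeta=(y-q)n+\frac12$. On states, $E$ is at least $E-\zeta(k_1+qk-j)$, which equals
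\[
\Bigl[(\zeta-1)j-\frac{a_0}qT(j)\Bigr]+\frac1q\Bigl[a_1T(k_1)-\bigl((y-q)n+\tfrac12\bigr)k_1\Bigr]+\sum_{i\ge2}\Bigl[a_iT(k_i)-\bigl((y-1)n+\tfrac q2\bigr)k_i\Bigr].
\]
The first bracket is strictly decreasing for $j=n-O(1)$, because $y<q+a_0$. Lemma \ref{l.pivot} gives $a_1>\frac12$ and $a_i\ge\max(1,q(q-1))>\frac q2$. So each of the other brackets has the unique integer minimizer $nk_i^*$. Thus the tight state $nz^*$ is the only minimizer of $E$, and $\nu(\Sigma_n)=\Lambda(n)$.

Now let $q=1$, and let $n$ be any large integer. A minimizing state has $j=n$, since otherwise raising $j$ and $k_1$ by one would lower $E$. If $a_1,\dots,a_m$ have equal parity, all minimizing states have the same sign, and nothing cancels.

\smallskip
{\bf Type B.} Here $\Lambda=0$ and $a_0\sum_{i\ge1}1/a_i\le1$. Also $a_i\ge a_1\ge a_0+2$ for $i\ge1$. For a tight state,
\[
2E=\Bigl(\sum_{i\ge1}a_ik_i^2-a_0j^2\Bigr)+\sum_{i\ge1}(a_i-a_0-2)k_i .
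\]
Both parts are nonnegative, the first by the Cauchy--Schwarz inequality. If $E=0$ and $z\ne0$, then all $k_i$ are positive and all $a_i$ equal $a_0+2$. So every state with $E=0$ has positive sign, and $\nu(\Sigma_n)=0$ for all $n$.

\smallskip
{\bf Type C.} Fix a large constant $R$. We compute $\Sigma_n$ modulo $x^{\Lambda(n)+R}$ for large $n$. Only states within $O(1)$ of $nz^*$ contribute. The point $z^*$ is a stationary point of $E_2-\frac{y-q}q(k_1+qk-j)$, so these states satisfy
\[
E(z)=\Lambda(n)+\tfrac{y-q}q\,n\,(k_1+qk-j)+O(1).
\]
Since $y>q$, only tight states contribute. The proof of Lemma \ref{l.real} shows that the quadratic part of $E$ is positive definite on the hyperplane $j=k_1+qk$. We may therefore extend the sum to the lattice points of this hyperplane that are far from $nz^*$.

Each contributing term is \eqref{eq.sign} times a series $U\sim1$. The numbers $j$, $n-k_1$, and $k_i$, $n-k_i$ for $i\ge2$ all grow linearly with $n$. So does $k_1$, unless it is identically zero. By \eqref{eq.B} and \eqref{eq.P}, it follows that $U\equiv U_n\omega_{n,j}\pmod{x^{R'}}$ for any fixed $R'$. Here $U_n\sim1$ depends only on $n$, and $\omega_{n,j}\sim1$ depends only on $n$ and $j$. If $j^*<1$, then $n-j$ also grows linearly, and we take $\omega_{n,j}=1$. Therefore
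\begin{equation}\label{eq.columns}
\Sigma_n\equiv U_n\sum_{k\in\BZ}\pm\,C_k\,D_{n,k}\,x^{-(q-1)(n+1/2)k}\pmod{x^{\Lambda(n)+R}},
\end{equation}
where
\[
C_k=\sum_{k_2+\dots+k_m=k}\ \prod_{i\ge2}(-1)^{a_ik_i}x^{a_iT(k_i)},\qquad
D_{n,k}=\sum_j(-1)^{lj}\omega_{n,j}x^{F(j,k)},
\]
and
\[
F(j,k)=\frac{a_1T(j-qk)-a_0T(j)}q-j=lT(j)-(a_1k+1)j+\frac{a_1}qT(-qk).
\]
The $k_i$ range over $\BZ$. The index $j$ ranges over $\BZ$ if $j^*<1$, and over $j\le n$ if $j^*=1$. If $a_1=\infty$, only the term $j=qk$ is present, and its exponent is $-\frac{a_0}qT(j)-j$.

Let $N(n,k)$ be the order of the $k$th term of \eqref{eq.columns}. Suppose $k$ is divisible by a suitable fixed integer. Then $C_k$ has a unique lowest term, as in type A. So does $D_{n,k}$, provided its range of summation is nonempty, because $l\ge2$ does not divide $a_1k+1$. Hence $\min_kN(n,k)\le\Lambda(n)+O(1)$, and all minimizers are $nk^*+O(1)$. We choose $R$ larger than the constant in this bound. It remains to show that the minimizer is unique for infinitely many $n$.

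If $j^*<1$, then $\nu(D_{n,k})$ does not depend on $n$. The same holds for $a_1=\infty$ and $j^*=1$, on the range $qk\le n$ where $D_{n,k}\ne0$. In the remaining non-critical case $j^*=1$ and $l$ is even. Then $\nu(D_{n,k})=\min_{j\le n}F(j,k)$, and so
\[
\nu(D_{n+1,k})-\nu(D_{n,k})=\min\bigl(0,\ l(n+1)-a_1k-1\bigr).
\]
Since $q>1$, in every case $N(n+1,k)-N(n,k)$ is strictly decreasing in $k$ wherever $N(n,k)$ is finite. It follows that every minimizer for $n+1$ is at least as large as every minimizer for $n$.

Suppose the minimizer were not unique for any large $n$. Then the largest minimizer would grow by at least $1$ at each step. This is impossible, because it is $nk^*+O(1)$ and $k^*\le1/q<1$.
\end{proof}

\subsection{Application: the degree of the colored Jones polynomial}

Let $\rho=(q+a_0-y)/q$ in type A, and $\rho=0$ otherwise. Let $\varepsilon=(y-q)/q$ if $a_1=\infty$, and $\varepsilon=0$ otherwise. Substituting $z^*$ gives
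\[
2E_2(z^*)=-\rho-(q-1)k^*,\qquad 2E_1(z^*)=-\rho-2j^*+(m-1)(y-1)-(q-1)k^*-\varepsilon .
\]
Replace $\nu(\Sigma_n)$ by $\Lambda(n)$ in \eqref{eq.delta}, and use $j^*=k_1^*+qk^*$. The result is $s_K(n+1)^2+t_K(n+1)+O(1)$, where
\begin{equation}\label{eq.st}
\begin{aligned}
s_K&=w+\tw_0+2(\rho+j^*-k_1^*-k^*),\\
t_K&=4-2(\ell_0+\rho-j^*-k_1^*-k^*)-2(m-1)(y-1)+2\varepsilon .
\end{aligned}
\end{equation}

\section{Essential surfaces of Montesinos knots}\label{sec.surf}

\subsection{Edge-paths and candidate surfaces}

We recall what we need from \cite{HO}; see also \cite{IM1}. Place the vertex $a/b$ at the point $(y,C)=(b,a)$, and draw Farey edges as segments of length one. An \emph{edge-path} for $r_i$ is of one of two kinds.
\begin{itemize}
\item It starts at $r_i$, never increases $y$, and never retraces an edge or runs along two sides of a triangle in succession. It may stop at a rational point inside an edge.
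\item It is \emph{constant}, and consists of one point $(y,r_iy)$ with $y\ge q_i$, where $q_i$ is the denominator of $r_i$.
\end{itemize}
A system $\gamma_0,\dots,\gamma_m$ carries \emph{candidate surfaces} if its endpoints $(y,C_i)$ have a common $y$ and satisfy $\sum C_i=0$. Every essential surface whose components have nonempty boundary of finite slope is isotopic to a candidate surface \cite[Proposition 1.1]{HO}.

Let $\tw(S)$ and $\ell(S)$ be the total twist and length of the system, with partial edges counted proportionally. The twist is an integer unless $y>1$. For $y\ge1$ we have, by \cite[Section 3]{IM1},
\begin{equation}\label{eq.chi}
\frac{\chi(S)}{\#S}=2-\ell(S)-(m-1)(y-1)+\sum_{\gamma_i\text{ constant}}\Bigl(\frac y{q_i}-1\Bigr).
\end{equation}

The boundary slope is
\begin{equation}\label{eq.bs}
\bs(S)=w+\tw(S).
\end{equation}
Indeed, $\bs(S)-\tw(S)$ does not depend on $S$ \cite[p.~460]{HO}. To evaluate it, take a one-sheeted candidate surface whose paths all end at $\infty$, and frame the arcs at each level by the surface. Two consecutive levels bound a saddle disk, so with these framings the unknot of each edge has framing zero. By Lemma \ref{l.frame}, the framing that $S$ induces on $K$ therefore exceeds $w$ by $\tw(S)$. This computation also fixes the sign convention for the twist.

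The \emph{$r$-value} of an edge-path is the difference of the denominators at the two ends of its last edge. A system with $y\ge1$ carries an essential surface in each of the following cases.
\begin{enumerate}
\item[(I1)] Some edge-path is constant \cite[Proposition 2.1]{HO}.
\item[(I2)] No $r$-value is $0$, and at least two exceed $2$ \cite[Corollary 2.4]{HO}.
\item[(I3)] We have $y>1$ and every edge is decreasing. This is deduced from \cite[Section 2]{HO} in \cite{IM2}.
\end{enumerate}
We also use one case of \cite[Proposition 2.9]{HO}; see again \cite{IM2}.
\begin{enumerate}
\item[(I4)] Suppose that decreasing edge-paths end at integers with sum $-1$, and that all their $r$-values are at least $2$. Then adding one increasing edge between integers to a suitable path gives a system that carries an essential surface.
\end{enumerate}
None of these statements depends on the order of the tangles.

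\subsection{Matching the growth rate to topology}

We build a system from the paths $\Pi_i$ and the point $z^*$.
\begin{itemize}
\item For $i\ge1$, let $\gamma_i$ be $\Pi_i$ with a piece of length $k_i^*$ removed from its end. If $a_1=\infty$, let $\gamma_1$ instead be constant at level $y$.
\item To obtain $-\gamma_0$, reverse $\Pi_0$ and remove a piece of length $j^*$ from its end. In type A the remaining path ends at $g_0$. We then continue it for length $\rho$ through upper parents, which are neighbors of $f$ whose denominators drop by $q$ at each step.
\end{itemize}

\begin{lemma}\label{l.match}
This system carries an essential surface $S$ with $\bs(S)=s_K$ and $2\chi(S)/\#S=t_K$. When $a_0=0$, the edge between integers may first have to be moved to another path.
\end{lemma}

\begin{proof}
By the definitions of $z^*$ and $\rho$, all paths end at level $y$, and $C_i=k_i^*$ for $i\ge2$. The linear function $q(C-fy)$ vanishes on the ray through $f$, and equals $1$ at every neighbor of $f$ that exceeds $f$. It therefore equals $j^*$ at the end of $-\gamma_0$ and $k_1^*$ at the end of $\gamma_1$. Hence $C_0+C_1=(k_1^*-j^*)/q=-k^*$, and $\sum C_i=0$.

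Reversing and negating a path preserves its twist. The piece removed from $\Pi_0$ is increasing. All other pieces that were removed or added are decreasing. So
\[
\tw(S)=\tw_0+2(\rho+j^*-k_1^*-k^*),\qquad \ell(S)=\ell_0+\rho-j^*-k_1^*-k^* .
\]
Now \eqref{eq.bs} and \eqref{eq.chi} give the values in \eqref{eq.st}.

It remains to check that the surface can be chosen essential. By (I1) we may assume that no path is constant. In type A every edge is decreasing and $y>1$, so (I3) applies.

In type C no $r$-value is $0$, and $\gamma_i$ has $r$-value $a_i$ for $i\ge1$. We have $a_1\ge a_0+2q>2$. Also $q\sigma(y-1)\le h(y)<y-1$, so $\sigma<\frac12$ and $a_2>2$. Thus (I2) applies.

In type B we have $a_i\ge a_0+2$ for $i\ge1$, so (I2) applies if $a_0\ge1$. If $a_0=0$, then $\gamma_0$ decreases to $-1$ and ends with the edge from $-1$ to $0$. In this case $1+r_0,r_1,\dots,r_m$ are all less than $\frac12$, so (I4) applies. Moving the last edge to another path changes neither twist nor length.
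\end{proof}

\subsection{Proof of Theorem \ref{thm.1}}

Lemma \ref{l.match} provides the surface. The upper bound and part (b) follow from \eqref{eq.delta}, Proposition \ref{p.lattice} and \eqref{eq.st}. If $K$ is not critical, the same results give equality along an infinite sequence of colors. Since $\delta_K$ is eventually a quasi-polynomial, equality holds on an arithmetic progression. \qed

\section{A counterexample to the strong slope conjecture}\label{sec.counter}

\subsection{The colored Jones polynomial of $M$}

Let $M=K(-\frac13,\frac27,\frac1{22})$. Its Seifert surface in \cite{HO} has the edge-paths
\[
-\tfrac13,-\tfrac12,-1,\infty;\qquad \tfrac27,\tfrac14,0,\infty;\qquad \tfrac1{22},\tfrac1{21},\dots,1,\infty .
\]
The twist is $4+4-42=-34$, so $w=34$ by \eqref{eq.bs}.

The procedure of Definition \ref{d.pivot} takes one step. It ends with $r_0=-\frac57$, $r_1=f=\frac23$ and $g_0=\frac57$. Thus
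\[
q=3,\quad a_0=4,\quad a_1=\infty,\quad a_2=21,\quad \tw_0=0,\quad \ell_0=2 .
\]
The knot has type C, with $y=\frac{17}3$, $j^*=\frac23$ and $k^*=\frac29$. So $s_M=\frac{314}9$ and $t_M=-\frac{52}9$.

\begin{proposition}\label{p.M}
We have $\js_M=\frac{314}9$. Moreover $\jx_M(d)=-\frac{60}9$ if $d\equiv1\pmod9$, and $\jx_M(d)=-\frac{52}9$ otherwise.
\end{proposition}

\begin{proof}
Put $n=d-1$. Equation \eqref{eq.delta} reads
\[
\delta_M(n+1)=34n(n+2)-4\nu(\Sigma_n).
\]
States are pairs $(j,k)$ with $j\le3k$, and \eqref{eq.E} gives
\[
E(3k,k)=-\tfrac43T(3k)-3k+21T(k)-(2n+1)k=9T(k)-2nk .
\]
In particular $\Lambda(n)=-\frac29n^2+n$.

We work modulo $x^{\Lambda(n)+n/4}$, with $n$ large. By Lemma \ref{l.real}, only states with $k=\frac29n+O(\sqrt n)$ and $j=\frac23n+O(\sqrt n)$ contribute. Lowering $j$ by one raises $E$ by $\frac43j+1>\frac n2$, so only tight states contribute.

Here $P_0=P_1=1$, and $P_2$ is given by \eqref{eq.P} with $P'=1$. The sign in \eqref{eq.sign} is $(-1)^{8k+21k}$. So the term of $(3k,k)$ is
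\[
(-1)^kx^{9T(k)-2nk}\;\frac{1-x^{6k+1}}{1-x}\;B_{k+1}\cdots B_{3k}\;\bigl(1+O(x^{21k})\bigr).
\]
Both $2k$ and $n-3k$ exceed $\frac3{10}n$. By \eqref{eq.B}, modulo $x^{3n/10}$ we therefore have
\[
B_{k+1}\cdots B_{3k}\equiv\prod_{i>k}\frac{1-x^i}{1+x^i}\equiv1-\frac{2x^{k+1}}{1-x}.
\]
It follows that
\begin{equation}\label{eq.theta}
\Sigma_n\equiv\frac1{1-x}\sum_{k\in\BZ}(-1)^kx^{9T(k)-2nk}\Bigl(1-\frac{2x^{k+1}}{1-x}\Bigr)\pmod{x^{\Lambda(n)+n/4}}.
\end{equation}

If $9\nmid n$, then $9T(k)-2nk$ has a unique integer minimizer. So $\nu(\Sigma_n)=\Lambda(n)+O(1)$, which gives the coefficients $s_M$ and $t_M$.

If $n=9N$, put $k=2N+i$. Then $9T(k)-2nk=\Lambda(n)+9T(i)$. The involution $i\mapsto-1-i$ shows that
\[
\sum_{i\in\BZ}(-1)^ix^{9T(i)}=0 .
\]
The remaining part of \eqref{eq.theta} has the unique lowest term $2x^{\Lambda(n)+2N}$, which comes from $i=-1$. Since $2N<n/4$, we obtain $\nu(\Sigma_n)=\Lambda(n)+\frac29n$. This lowers the linear coefficient of $\delta_M$ by $\frac89$.
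\end{proof}

\subsection{Essential surfaces of $M$}

\begin{lemma}\label{l.M}
Every connected essential surface $S$ of slope $\frac{314}9$ in the exterior of $M$ has $\chi(S)/\#S=-\frac{26}9$.
\end{lemma}

\begin{proof}
By \eqref{eq.bs}, $S$ is a candidate surface of twist $\frac89$. This is not an integer, so $y>1$. The possible endpoints $C_i$ of edge-paths at level $y$ are as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 & -\frac13 & \frac27 & \frac1{22}\\ \hline
1<y\le3 & \frac{1-y}2,\ -1 & \frac{y-1}3,\ \frac{y-1}2,\ 1 & \frac{y-1}{21},\ 1\\
3\le y\le7 & -\frac y3 & \frac{y-1}3,\ \frac{y+1}4 & \frac{y-1}{21},\ 1\\
7\le y\le22 & -\frac y3 & \frac{2y}7 & \frac{y-1}{21},\ 1\\
22\le y & -\frac y3 & \frac{2y}7 & \frac y{22}
\end{array}
\]
The equation $\sum C_i=0$ has exactly three solutions:
\begin{align*}
-1+\tfrac{y-1}2+\tfrac{y-1}{21}&=0, & y&=\tfrac{42}{23}, & \tw&=\tfrac8{23};\\
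-\tfrac y3+\tfrac{y+1}4+\tfrac{y-1}{21}&=0, & y&=\tfrac{17}3, & \tw&=\tfrac89;\\
-\tfrac y3+\tfrac{2y}7+1&=0, & y&=21, & \tw&=-2.
\end{align*}
Only the second has the required twist. Its first path is constant. Its second path runs a length $\frac13$ from $\frac27$ towards $\frac13$, and its third runs a length $\frac79$ from $\frac1{22}$ towards $0$. By \eqref{eq.chi},
\[
\chi(S)/\#S=2-\tfrac{10}9-\tfrac{14}3+\tfrac89=-\tfrac{26}9.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm.2}}

{\bf Step 1: the degree.} The cabling formula \cite{Mo}, in the form used in \cite{KT,BMT}, is
\[
J_{K,n}=v^{pr(n^2-1)}\sum_dv^{-p(d^2-1)/r}J_{M,d},
\]
where $d$ runs over $1+r(n-1),\ 1+r(n-3),\ \dots,\ 1-r(n-1)$, and $J_{M,-d}=-J_{M,d}$.

The largest color $d_0=1+r(n-1)$ is congruent to $1$ modulo $9$ for every $n$. By Proposition \ref{p.M}, its summand has degree
\[
(s-\tfrac pr)d_0^2-\tfrac{60}9d_0+O(1).
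\]
Every other color has $|d|\le d_0-2$. For large $n$ its summand has degree at most
\[
(s-\tfrac pr)(d_0-2)^2-\tfrac{52}9d_0+O(1).
\]
Since $p<34r$, we have $4(s-\frac pr)>\frac89$. So the summand of $d_0$ has strictly the largest degree. Substituting $d_0=rn-(r-1)$ gives the stated values of $\js_K$ and $\jx_K$.

\smallskip
{\bf Step 2: the surfaces.} The exterior of $K$ is the union of the exterior $Y$ of $M$ and a cable space $X$, glued along an incompressible torus. Let $S$ be an essential surface of slope $sr^2$. Isotope $S$ to meet the torus minimally. Then $S\cap X$ and $S\cap Y$ are incompressible and contain no boundary-parallel annuli, so they are also boundary-incompressible.

The space $X$ is Seifert fibered over an annulus with one cone point of order $r$. Each component of $S\cap X$ is vertical or horizontal \cite[Section 1.2]{Ha}. The fibers have slope $pr\ne sr^2$ on the boundary torus of $K$, so some component is horizontal. A horizontal component meets every fiber, so all components are horizontal.

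The slope $sr^2$ is an integer, so $S$ has $\#S$ boundary components. Each of them meets a fiber $r(sr-p)$ times. The base orbifold has Euler characteristic $-(r-1)/r$. Hence
\[
\chi(S\cap X)=-(r-1)(sr-p)\,\#S .
\]

Let $\mathfrak m,\mathfrak l$ be the meridian and longitude of $M$, and let $\mathfrak m',\mathfrak l'$ be those of $K$. In $H_1(X)$ we have $\mathfrak m=r\mathfrak m'$ and $\mathfrak l'=r\mathfrak l$. Therefore
\[
sr^2\mathfrak m'+\mathfrak l'=sr\,\mathfrak m+r\,\mathfrak l .
\]
The fibers orient the boundary curves of $S\cap X$ coherently. It follows that $S\cap Y$ has slope $s$ and $r\,\#S$ sheets.

A Montesinos knot with three tangles has no closed essential surface \cite{Oe}, so closed components of $S\cap Y$ could only be tori. By Lemma \ref{l.M}, $\chi(S\cap Y)=-\frac{26}9r\,\#S$. Adding the two pieces gives
\[
\frac{2\chi(S)}{\#S}=-2(r-1)(sr-p)-\frac{52}9r=\jx_K+\frac89r .
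\]
Since $\jx_K$ is constant, no essential surface realizes Conjecture \ref{con.ss} for the Jones slope of $K$. \qed

\end{document}
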